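\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Conv}[equation]{Convention}

\newcommand{\K}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\T}{\mathscr T}
\newcommand{\A}{\mathscr A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\unit}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
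\newcommand{\Loco}[1]{\operatorname{Loc}_\otimes\langle #1\rangle}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Tensor-triangular coefficients]{Stratifying representations\\ with tensor-triangular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extension of scalars for $\Z$-linear tensor-triangulated categories of moderate growth, in every characteristic. Each Balmer prime has a graded residue field, which computes the fibers of base change just as in commutative algebra, and the analogue of Hilbert's basis theorem holds. Stratification ascends along base change of finite type when the homological residue fields are locally finite. As a consequence, we classify the thick tensor ideals and, under the last hypothesis, the localizing tensor ideals for representations of a finite group with coefficients in a stratified category. This extends theorems of Benson--Carlson--Rickard, Benson--Iyengar--Krause, and Barthel from rings of coefficients to categories of coefficients.
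\end{abstract}

\subjclass[2020]{18F99, 18G80, 18M05, 20C10, 20J06}
\maketitle
\tableofcontents

\section{Introduction}

The generic classification of the representations of a finite group $G$ has been carried out over increasingly general coefficients. Over a field, the thick tensor ideals were determined by Benson, Carlson, and Rickard \cite{BCR}, and the localizing ones by Benson, Iyengar, and Krause \cite{BIK}. Building on Lau's computation of the Balmer spectrum \cite{Lau}, Barthel \cite{Bar} treated Dedekind domains of characteristic $0$, and all Noetherian commutative rings are covered in \cite{BBIKP}. In each case the answer is assembled from the cohomology varieties of $G$ over the residue fields of the coefficient ring.

We show that this pattern persists when the ring is replaced by a tensor-triangulated category. Let $\rep(G,\Z)$ be the bounded derived category of $\Z[G]$-lattices and $\Rep(G,\Z)$ its ind-completion. For a $\Z$-linear tt-category $\K$ with ind-completion $\T$, set
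\[
\rep(G,\K)=\K\otimes_\Z\rep(G,\Z),\qquad \Rep(G,\T)=\T\otimes_\Z\Rep(G,\Z).
\]
Under a growth condition explained below, we attach a graded field $\kappa(x)$ to every prime $x$ of $\K$ and prove:

\begin{Thm*}
Suppose $\K$ has moderate growth and Noetherian spectrum. Then the spectrum of $\rep(G,\K)$ is Noetherian, with underlying set
\[
\coprod_{x\in\Spc(\K)}\Spec^h H^*(G;\kappa(x)).
\]
If $\T$ is stratified and its homological residue fields are locally finite, then the localizing tensor ideals of $\Rep(G,\T)$ correspond bijectively to the subsets of this set.
\end{Thm*}

\subsection{Overview of results}

The main work concerns base change in general. A principal tool of \cite{Bar} is descent for stratification, and descent is by now well understood \cite{BHSZ}. Here we need to go in the opposite direction, from $\K$ to $\K_A=\K\otimes_\Z\Perf(A)$.

Say that $\K$ has \emph{moderate growth} if, locally at each prime, every object $X$ has a tensor power $X^{\otimes n}$ that is killed by a non-zero idempotent of $\Z_{(p)}[S_n]$, where $p\geq0$ is the residue characteristic. It is enough to check this on generators. It holds whenever the image of $\Z[S_n]$ in $\End(X^{\otimes n})$ needs only exponentially many additive generators. Examples are perfect modules over any $\mathbb E_\infty$-algebra over $\Z$, perfect complexes on quasi-compact quasi-separated schemes, derived and stable categories of finite group schemes, and bounded derived categories of symmetric tensor categories of moderate growth.

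\begin{thmx}\label{thm:A}
Let $\K$ have moderate growth and let $A$ be an evenly graded commutative ring. The fiber of $\Spc(\K_A)\to\Spc(\K)$ over $x$ is canonically homeomorphic to $\Spec^h(\kappa(x)\otimes_\Z A)$.
\end{thmx}

A map with Noetherian base and Noetherian fibers need not have Noetherian source, so the next result requires a separate argument.

\begin{thmx}\label{thm:B}
Let $\K$ have moderate growth and Noetherian spectrum. If $A$ is finitely generated, then $\Spc(\K_A)$ is Noetherian.
\end{thmx}

We call a homological residue field, in the sense of Balmer, Krause, and Stevenson \cite{BKS}, \emph{locally finite} if its finitely presented objects have finite length. This holds at any prime detected by a tt-functor to a graded field or to the stable module category of a cyclic group. By a theorem of Hyslop \cite{Hys}, it is automatic in residue characteristic $0$.

\begin{thmx}\label{thm:C}
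In the situation of Theorem~\ref{thm:B}, suppose that $\T$ is stratified. If $A$ is finite over $\Z$, or if the homological residue fields of $\K$ are locally finite, then $\T_A=\Ind(\K_A)$ is stratified.
\end{thmx}

The theorem on finite groups is deduced from these three in Section~\ref{ssec:groups}. For $\K=\Perf(\Z)$ it recovers Barthel's stratification of $\Rep(G,\Z)$, without using \cite{BIK} or \cite{Lau}.

Three limitations should be noted. We have not been able to remove local finiteness from Theorem~\ref{thm:C}; it is needed only for Proposition~\ref{prop:transcendental}. Theorem~\ref{thm:A} describes the topology of each fiber, but not all specializations between different fibers. Finally, $\rep(G,\K)$ agrees with the category of $\K$-valued local systems on $BG$ when $\K=\Perf(R)$ for a regular ring $R$, but not for every $\K$.

\subsection{Overview of methods}

In characteristic $0$, Hyslop's theorem provides tt-functors to graded fields, along which one can transport commutative algebra. In characteristic $p$ there may be none. For instance, in the stable module category of a cyclic group of odd prime order, the non-split self-extension of the trivial module gives a triangle all of whose maps are tensor nilpotent.

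We work instead with the unique simple quotient of the unit in a homological residue field. Its endomorphisms form $\kappa(x)$. In place of dimensions we use the \emph{type} of an object $X$, which is the set of simple $S_n$-modules occurring in the powers $X^{\otimes n}$. Types serve two purposes. They turn an equation with coefficients in $\kappa(x)$ into the support of an object, although these coefficients need not come from $\End^*_\K(\unit)$. They also give a substitute for Hilbert polynomials, which yields going-down and excludes unexpected transcendental functions.

The use of symmetric groups to compare homological and triangular primes is due to Hyslop \cite{Hys} in the rational case and appears integrally in \cite[Thm.~6.6]{ISF}. Some hypothesis is needed for this comparison by \cite{BHR}. We include a short proof in the form we use (Corollary~\ref{cor:nos}). The passage from polynomial rings to elementary abelian groups follows Mathew's torus argument, as presented in \cite{Bar}.

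\subsection{Conventions and terminology}

A tt-category is a small, rigid, idempotent complete, stable symmetric monoidal $\infty$-category over $\Perf(\Z)$. Gradings are cohomological. Evenly graded commutative rings are viewed as dg algebras with zero differential, and all polynomials are homogeneous, in variables of even degree. A \emph{support} is a closed set of the form $\supp(W)$ with $W$ compact. For a tt-functor $\K\to\cL$, we write $N\mapsto N^\flat$ for the right adjoint on ind-categories. If $\Spc(\K)$ is Noetherian, then $\T$ is stratified if and only if each localizing ideal $\Gamma_x\T$ is minimal \cite[Thms.~3.22 and 4.1]{BHS}.

\section{Residue fields and moderate growth}

This section constructs the fields $\kappa(x)$ and sets up the calculus of types.

\subsection{The residue field of a point}

A \emph{point} of $\K$ is a maximal proper Serre tensor ideal in the category of finitely presented modules over the homotopy category of $\K$.

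\begin{Rec}\label{rec}
We use the following facts from \cite{BKS,Bal20a,Bal20b}.
\begin{enumerate}
\item A point $x$ determines a locally coherent Grothendieck tensor category $\A_x$, its homological residue field, and a monoidal homological functor $h_x\colon\T\to\A_x$ which preserves coproducts and has flat values. The objects $h_x(X)$ with $X\in\K$ are finitely presented generators. A map $h_x(X)\to h_x(N)$ comes from $\T$ after precomposition with some $X'\to X$ in $\K$ that is epic at $x$. The kernel of $h_x$ on $\K$ is a prime, and every prime arises in this way.
\item For each injective $J\in\A_x$ there is $E(J)\in\T$ with $h_xE(J)=J$ and $\Hom(N,E(J))=\Hom(h_xN,J)$. The injective hull of the unit gives a weak ring $E_x$. We have $h_x(N)=0$ if and only if $N\otimes E_x=0$, and $E_x\otimes E_y=0$ for $x\neq y$.
\item Along a tt-functor, a point $y$ lies over a unique point $x$, and there is a compatible exact monoidal functor $\A_x\to\A_y$ which is faithful on finitely presented objects.
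\item If a map $c$ in $\K$ vanishes at all points over $\supp(W)$, then $c^{\otimes n}\otimes W=0$ for some $n$.
\item The set $\Supp^h(N)$ of points $x$ with $\underline{\Hom}(N,E_x)\neq0$ takes tensor products to intersections. For a weak ring $N$, the image of $\Supp^h(N)$ is $\Supp^h(N^\flat)$.
\end{enumerate}
Suppose $(-)^\flat$ preserves compact objects. Applying (e) to $W\otimes W^\vee$ shows that the map on spectra sends supports to supports. By compactness of the constructible topology, it is then closed.
\end{Rec}

We call a map $\unit\to U$ in $\K$ a \emph{section}. If it is monic at $x$, then its cokernel in $\A_x$ is flat, so it stays monic after tensoring with any object.

\begin{Lem}\label{lem:points}
\leavevmode
\begin{enumerate}
\item If a set $F$ of non-zero sections is closed under $\otimes$, then there is a point at which all members of $F$ are monic.
\item If every section that is monic at $x$ is monic at $y$, then $x=y$.
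\item At $x$, every section is either monic or tensor nilpotent. Dually, every map $Y\to\unit$ in $\K$ is either epic or tensor nilpotent.
\end{enumerate}
\end{Lem}
\begin{proof}
The finitely presented modules $M$ with $M\otimes s=0$ for some $s\in F$ form a proper Serre tensor ideal $\mathscr B(F)$, because representable modules are flat. It contains $\ker(s)$ for all $s\in F$. Any point containing it proves (a).

A finitely presented module is the image of a map $f\colon X\to Y$ in $\K$. If it lies in $x$, then the cofiber $s$ of the adjoint map $X\otimes Y^\vee\to\unit$ is monic at $x$, and $f\otimes s=0$. Hence $x=\mathscr B(F_x)$ for the set $F_x$ of sections monic at $x$, which gives (b). If $s$ is not nilpotent at $x$, apply (a) and (b) to the set generated by $s$ and $F_x$ to obtain (c).
\end{proof}

Thus the proper finitely generated subobjects of $\unit\in\A_x$ are nilpotent ideals. Their union $\fm_x$ is the unique maximal subobject.

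\begin{Def}
Set $\sigma_x=\unit/\fm_x$. The \emph{residue field} of $x$ is $\kappa(x)=\End^*(\sigma_x)$.
\end{Def}

This is a graded-commutative graded division ring. It is therefore commutative, and evenly graded unless its characteristic is $2$. If $y$ lies over $x$, then $\fm_x$ maps into $\fm_y$ and we obtain an extension $\kappa(x)\to\kappa(y)$. Two observations will be used often. First, Nakayama's lemma holds: a finitely generated $M$ with $M\otimes\sigma_x=0$ satisfies $M=IM$ for a nilpotent ideal $I$, so it is zero. Second, for a graded vector space $V$, the subobjects of $\sigma_x\otimes_{\kappa(x)}V$ correspond to the graded subspaces of $V$.

\begin{Lem}\label{lem:amalgam}
Let $y$ and $y'$ be points of tt-categories $\cL$ and $\cL'$ over $\K$, both lying over $x$. Then the unit $\sigma_x\to h_x(E_y^\flat)\otimes\sigma_x$ is monic, and some point of $\cL\otimes_\K\cL'$ lies over both $y$ and $y'$.
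\end{Lem}
\begin{proof}
The unit of $E_y^\flat$ is a filtered colimit of sections of $\K$. These are monic at $y$, hence at $x$, which gives the first claim. By flatness, the unit of $E_y^\flat\otimes E_{y'}^\flat=(E_y\boxtimes E_{y'})^\flat$ is non-zero. The unit of $E_y\boxtimes E_{y'}$ factors through $s\boxtimes s'$ whenever $s$ is monic at $y$ and $s'$ is monic at $y'$. Now use Lemma~\ref{lem:points}.
\end{proof}

\subsection{Types}

Let $k$ be the prime field of $\kappa(x)$ and $p\geq0$ its characteristic, with $\Z_{(0)}=\Q$. Since $\Q[S_n]$ is split, idempotents lift from $k[S_n]$ to $\Z_{(p)}[S_n]$. For each simple $k[S_n]$-module $D$, choose a primitive idempotent $e_D\in\Z_{(p)}[S_n]$ with $e_DD\neq0$.

\begin{Def}
The \emph{type} $\type_x(X)$ of $X\in\K$ is the set of simple $k[S_n]$-modules $D$, for all $n\geq0$, with $e_Dh_x(X)^{\otimes n}\neq0$. The \emph{size} $|X|_x$ is the supremum of $(\dim D)^{1/n}$ over its members with $n\geq1$. Thus $\K$ has \emph{moderate growth} precisely when no type contains all simple modules.
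\end{Def}

Types do not change when $x$ is replaced by a point lying over it. Write $e_D=b/a$ with $b\in\Z[S_n]$ and $a\in\Z$ invertible in $k$, and let $T_D(X)$ be the cofiber of $a-b$ on $X^{\otimes n}$. At points of characteristic $p$ we have
\begin{equation}\label{eq:TD}
D\in\type_x(X)\iff h_x(T_D(X))\neq0.
\end{equation}
In particular, types depend only on the prime below $x$.

\begin{Prop}\label{prop:types}
Fix a point and omit it from the notation.
\begin{enumerate}
\item The type of $X\oplus Y$ consists of the composition factors of the modules $\operatorname{ind}(D'\boxtimes D'')$ with $D'\in\type(X)$ and $D''\in\type(Y)$. Hence $|X\oplus Y|\leq|X|+|Y|$. Suspension twists types by the sign character.
\item For a triangle $X\to Y\to Z$ we have $\type(Y)\subseteq\type(X\oplus Z)$, with equality if $X\to Y$ is monic at the point.
\item $|\unit^{\oplus m}|\geq m/11$.
\item $|X|$ is finite if and only if $\type(X)$ omits some simple module.
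\item If $|X|$ is finite, then $\type(X\oplus\Sigma^i\unit)\not\subseteq\type(X)$ for every $i$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) The object $(X\oplus Y)^{\otimes n}$ is the sum of the objects induced from $X^{\otimes j}\otimes Y^{\otimes n-j}$. The restriction of the projective cover of $D$ contains that of $D'\boxtimes D''$ exactly when $D$ is a composition factor of $\operatorname{ind}(D'\boxtimes D'')$. Moreover, a tensor product of non-zero dualizable objects of $\A_x$ is non-zero, since their evaluation maps are not nilpotent and hence epic. This gives the description, and the inequality follows from the binomial theorem.

(b) The object $Y^{\otimes n}$ has an $S_n$-equivariant filtration with associated graded $(X\oplus Z)^{\otimes n}$. In the monic case it gives a filtration by subobjects in $\A_x$, by flatness.

(c) Let $\ell=p$ if $p>0$ and $\ell=2$ otherwise. The partition $(\ell-1)\cdot(m,m-1,\dots,1)$ of $n=(\ell-1)m(m+1)/2$ is an $\ell$-core, so its Specht module is simple. It has $m$ rows, so this module occurs in $(k^m)^{\otimes n}$. All hook lengths are less than $\ell m$, so its dimension is at least $n!/(\ell m)^n\geq(m/4e)^n$.

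(d) We follow Latyshev's proof of Regev's theorem \cite{Lat}. Suppose $e_D$ kills $h_x(X)^{\otimes n}$. For $N\geq n$, the $S_N$-modules in $\type(X)$ are modules over $k[S_N]/(e_D)$. In this quotient, a permutation with a decreasing subsequence of length $n$ is a combination of lexicographically smaller ones. There are at most $n^{2N}$ permutations without such a subsequence, so $|X|\leq n$. The converse follows from (c).

(e) Otherwise, by (a) and induction, $\type(X)$ contains the type of $(\Sigma^i\unit)^{\oplus m}$ for all $m$. This contradicts (c).
\end{proof}

By (a), (b), and (d), moderate growth can be tested on generators. In particular it passes from $\K$ to $\K\otimes\Perf(B)$ for every $\mathbb E_\infty$-algebra $B$.

\begin{Cor}\label{cor:nos}
If $\K$ has moderate growth, then there is exactly one point over each prime.
\end{Cor}
\begin{proof}
Let $x\neq y$ lie over the same prime. By Lemma~\ref{lem:points}, some section $\unit\to U$ is monic at $x$ and zero at $y$. Let $C$ be its cofiber. Then $\type(U)=\type(\unit\oplus C)$ at $x$ and $\type(C)=\type(U\oplus\Sigma\unit)$ at $y$. Types at $x$ and $y$ agree, so this contradicts Proposition~\ref{prop:types}(e).
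\end{proof}

\begin{Conv}
From now on $\K$ has moderate growth, and we identify points with primes.
\end{Conv}

The next result is our source of new objects.

\begin{Prop}\label{prop:cut}
Let $\K\to\cL$ be a tt-functor, and let $w\colon Y\to\unit$ be a map in $\cL$ whose source is locally isomorphic to the image of a fixed object of $\K$. Suppose $w$ is nilpotent at a point $z$ over $x$. Then there is a support $Z$ containing $z$ such that $w$ is nilpotent at every point of $Z$ over $x$.
\end{Prop}
\begin{proof}
Replacing $w$ by a tensor power, assume that it vanishes at $z$. Let $P$ be its fiber. The type of $Y$ is the same at all points over $x$. At those where $w$ is epic, $\type(P)\subseteq\type(Y)$. At $z$, we have $\type(P)=\type(Y\oplus\Sigma^{-1}\unit)$, which contains some $D\notin\type(Y)$. By \eqref{eq:TD} we may take $Z=\supp T_D(P)$.
\end{proof}

\subsection{Lifting scalars}

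Let $R_x$ be the even part of the graded endomorphism ring of the unit of $\A_x$. It acts centrally on $\A_x$.

\begin{Lem}\label{lem:lift}
Every polynomial over $\kappa(x)$ has a power which lifts to $R_x$.
\end{Lem}
\begin{proof}
In characteristic $0$, the localization of $\K$ at $x$ is rational and all its objects are Schur-finite. Hyslop \cite{Hys} shows that every point of such a category is detected by a tt-functor to $\Perf(L)$ for an even periodic field $L$. Hence $\fm_x=0$, the category $\A_x$ is locally finite, and $R_x=\kappa(x)$.

In characteristic $p$, it suffices to lift a $p$-power of each $a\in\kappa(x)$, and we may assume that $a$ has even degree. Since the unit is finitely presented, $a$ comes from $\Hom^*(\unit,\unit/I)$ for a nilpotent ideal $I$ containing $p$. The connecting map
\[
\Hom^*(\unit,\unit/I^j)\longrightarrow\Ext^{1,*}(\unit,I^j/I^{j+1})
\]
of a square-zero extension is a derivation, and its target is killed by $p$. So $p$-th powers lift from $\unit/I^j$ to $\unit/I^{j+1}$, and we conclude by induction.
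\end{proof}

\section{The projective line over a tt-category}

In this section we treat base change in one variable and prove the basis theorem. Fix a point $x$ and abbreviate $\kappa=\kappa(x)$, $\sigma=\sigma_x$, and $E=E_x$.

\begin{Not}\label{not:w}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be variables and write $\K[\lambda]=\K_{\Z[\lambda]}$. For a point $z$ of $\K[\lambda]$ over $x$, let $\fq(z)$ be the kernel of $\kappa[\lambda]\to\kappa(z)$.

Given $f=\sum a_\alpha\lambda^\alpha$ over $\kappa$, choose a map $u\colon Y\to\unit$ in $\K$ which is epic at $x$, and maps $v_\alpha$ from $Y$ to shifts of $\unit$ with $v_\alpha\equiv a_\alpha u$ modulo $\fm_x$. Put $w_f=\sum v_\alpha\lambda^\alpha$, shifted so that its target is the unit of $\K[\lambda]$. Then $w_f$ is nilpotent at $z$ if $f\in\fq(z)$, and epic at $z$ otherwise. If $f$ has coefficients in $R_x$, we arrange that $v_\alpha=a_\alpha u$ holds in $\A_x$.
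\end{Not}

For a single variable of degree $d$, let $\PP$ be obtained by gluing $\Z[\lambda]$ and $\Z[\lambda^{-1}]$ along $\Z[\lambda^{\pm1}]$. Write $\K_\PP=\K\otimes\Perf(\PP)$ and let $\pi$ be the projection. The sections of $\OO(m)$ for $m\geq 0$ have basis $1,\lambda,\dots,\lambda^m$, and $\pi_*$ preserves compact objects. The diagonal is cut out by a section of $\OO(1,1)$ of degree $d$. This gives Beilinson's triangles
\begin{equation}\label{eq:beilinson}
\Sigma^{-d}\OO(-1)\otimes\pi^*\pi_*(W(m-1))\longrightarrow\pi^*\pi_*(W(m))\longrightarrow W(m).
\end{equation}
We use the same notation for products of such lines.

\subsection{Going-down}

We bound the types of direct images from above and from below.

\begin{Lem}\label{lem:upper}
If $W\in\K_\PP$ vanishes at some point over $x$, then $\type_x\pi_*(W(m))$ is independent of $m$.
\end{Lem}
\begin{proof}
Compute the types at that point, where the first map of \eqref{eq:beilinson} is invertible.
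\end{proof}

\begin{Lem}\label{lem:lower}
Let $W$ be a compact object on a product of lines, and let $z\in\supp(W)$ be a point of $\K[\lambda]$ over $x$. Suppose $N$ monomial sections of $\OO(m)$, where $m=(m_1,\dots,m_r)$, are linearly independent over $\kappa$ in $\kappa(z)$. Then a sum of $N$ even shifts of $\unit$ maps to $X=\pi_*((W\otimes W^\vee)(m))$ by a map which is monic at $x$. In particular, $|X|_x\geq N/11$.
\end{Lem}
\begin{proof}
Multiplying the monomials by the coevaluation of $W$ gives maps $s_1,\dots,s_N$ from even shifts of $\unit$ to $X$. It suffices to show that the dual of their sum is epic at $x$, and by Nakayama's lemma we may check this after tensoring with $\sigma$. If it fails, then a non-trivial combination $\sum a_js_j$ with $a_j\in\kappa$ vanishes in $h_x(X)\otimes\sigma$. Pass to $z$ and compose with the counit. We find that a non-zero element of $\kappa(z)$ kills the coevaluation of $h_z(W)\otimes\sigma_z$. This object is non-zero by Nakayama's lemma, a contradiction.
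\end{proof}

\begin{Prop}\label{prop:down}
Let $\eta$ be a point of $\K_\PP$ over $x$ at which $\lambda$ is transcendental over $\kappa$. Then the closure of $\eta$ is the preimage of the closure of $x$.
\end{Prop}
\begin{proof}
Suppose $\eta\in\supp(W)$, while $W$ vanishes at a point over some $x'\in\overline{\{x\}}$. Let $X_m=\pi_*((W\otimes W^\vee)(m))$. By Lemma~\ref{lem:upper}, a single non-zero idempotent $e$ kills $X_m^{\otimes n}$ at $x'$ for all $m$. It therefore does so at $x$. By Lemma~\ref{lem:lower}, $h_x(X_n)$ contains a sum of $n$ even shifts of the unit. So $h_x(X_n)^{\otimes n}$ contains a shift of $\Z[S_n]\otimes\unit$, which $e$ does not kill.
\end{proof}

\subsection{The fibers}

A polynomial $f$ over $R_x$ acts on $h_x(E)[\lambda]$. Lifting its coefficients to $E$ by Recollection~\ref{rec}(b), we obtain a graded endomorphism of $E[\lambda]\in\T[\lambda]$. Let $Q_f$ be its cofiber.

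\begin{Lem}\label{lem:Q}
Suppose that $r=1$ and $f$ is monic, or that $\A_x$ is locally finite and $f$ has non-zero image in $\kappa[\lambda]$. Let $c\colon\unit\to C$ be the cofiber of $w_f^{\otimes r+1}$. Then $c\otimes Q_f$ is split monic.
\end{Lem}
\begin{proof}
We claim that, up to shift, $Q_f^\flat\simeq E(J)$ with $J=h_x(E)[\lambda]/f$ injective. In the first case $Q_f^\flat$ is a finite sum of shifts of $E$. In the second case $h_x(E)[\lambda]$ is injective and $E[\lambda]^\flat\simeq E(h_x(E)[\lambda])$. There $f$ is monic on the socle, hence split monic in $\A_x$, and the claim follows.

As $f$ kills $J$, the map $(w_f\otimes Q_f)^\flat$ is zero. Thus $w_f^{\otimes r+1}\otimes Q_f$ is a composite of $r+1$ maps killed by $(-)^\flat$. The Koszul resolution builds every object of $\T[\lambda]$ from $r+1$ objects extended from $\T$, so such a composite vanishes.
\end{proof}

\begin{Prop}\label{prop:line}
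For one variable, $z\mapsto\fq(z)$ is a bijection from the fiber of $\K[\lambda]$ over $x$ to $\Spec^h\kappa[\lambda]$. Let $\eta$ correspond to the zero ideal. In the fiber of $\K_\PP$, every point other than $\eta$ is cut out by a support, and every support missing $\eta$ is finite.
\end{Prop}
\begin{proof}
\emph{The zero ideal.} A tensor product of maps $w_f$ with $f\neq0$ is non-zero, as $\kappa[\lambda]$ is a domain. Apply Lemma~\ref{lem:points} to the duals, allowing all choices in Notation~\ref{not:w}. This gives a point $\eta$ over $x$ with $\fq(\eta)=0$. It is unique, because Proposition~\ref{prop:down} determines its closure.

\emph{Existence for non-zero primes.} Let $g\in\kappa[\lambda]$ be monic and irreducible, and lift a power of $g$ to a monic $f$ over $R_x$. Let $c$ be as in Lemma~\ref{lem:Q}. Since $h_x(Q_f^\flat)\neq0$, we have $s\otimes c^{\otimes n}\otimes Q_f\neq0$ for all $n$ and all sections $s$ of $\K$ monic at $x$. So there is a point $z$ over $x$ at which $c$ is monic. Then $w_f$ is nilpotent at $z$, and $\fq(z)=(g)$.

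\emph{Uniqueness for non-zero primes.} Suppose $\fq(z)=\fq(z')=(g)$ and put $L=\kappa[\lambda]/g$. The $\sigma$-module $N=h_x(E_z^\flat)\otimes\sigma$ is flat. Its unit is non-zero by Lemma~\ref{lem:amalgam}, and is killed by a power of $g$, because $w_g$ is nilpotent at $z$. Hence $N$ contains a shift of $\sigma\otimes_\kappa L$, compatibly with $\lambda$. The same holds for the analogous module $N'$. By flatness, $N\otimes N'$ contains a shift of $\sigma\otimes_\kappa(L\otimes_\kappa L)$, on which $\lambda\otimes1-1\otimes\lambda$ has a kernel. So this operator is not invertible on $E_z^\flat\otimes E_{z'}^\flat$. Its cofiber is $(E_z\otimes E_{z'})^\flat$, whence $z=z'$.

The point at infinity is cut out by a section of $\OO(1)$. The point $(g)$ is cut out by a support, by Proposition~\ref{prop:cut} applied to the homogenization of $w_g$. These points are therefore isolated in the constructible topology of the fiber, and the last claim follows by compactness.
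\end{proof}

\begin{Not}\label{not:split}
Let $z$ correspond to $g$, and let $s$ be the number of distinct roots of $g$ in a graded splitting field. Put $z_1=z$. Applying Proposition~\ref{prop:line} repeatedly, choose for $j\leq s$ a point $z_j$ of $\K[\lambda_1,\dots,\lambda_j]$ over $z_{j-1}$ at which the $\lambda_i$ are distinct roots of $g$. Each of its $j$ projections is $z$. By induction, $z_j$ is the only point over $x$ of some support $Z_j\subseteq\Spc(\K_{\PP^j})$.
\end{Not}

\subsection{The basis theorem}

\begin{Thm}\label{thm:basis}
If $\Spc(\K)$ is Noetherian, then so are $\Spc(\K_\PP)$ and $\Spc(\K[\lambda])$.
\end{Thm}
\begin{proof}
A spectral space in which the closure of each point is constructible is Noetherian. Indeed, by compactness every closed set is then a finite union of such closures, so every open set is quasi-compact.

We show that $\pi^{-1}(V)$ is Noetherian by Noetherian induction on the closed set $V$. We may assume $V=\overline{\{x\}}$. By induction, we only have to show that points over $x$ have constructible closure. For $\eta$ this is Proposition~\ref{prop:down}. Let $z$ be another point, which by symmetry we may take in $\K[\lambda]$, and use Notation~\ref{not:split}. We claim that, over some non-empty open $U\subseteq V$, the support $Z_1$ agrees with $\overline{\{z\}}$. This suffices, as $\pi^{-1}(V\setminus U)$ is constructible and Noetherian.

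Let $\Omega_j\subseteq\Spc(\K_{\PP^j})$ be the constructible set of points which lie on no diagonal and have all projections in $Z_1$. Neither $Z_s\setminus\Omega_s$ nor $\Omega_{s+1}$ has a point over $x$. Their images in $\Spc(\K)$ are closed in the constructible topology, so they miss a non-empty open $U\subseteq V$.

Let $z'\in Z_1$ lie over $x'\in U$. As the projection is closed, $z_s$ specializes to a point $y$ over $x'$, and $y\in\Omega_s$. By Lemma~\ref{lem:amalgam} there is a point of $\K_{\PP^{s+1}}$ over $y$ and $z'$. It is not in $\Omega_{s+1}$, so it lies on a diagonal $\lambda_i=\lambda_{s+1}$. The two corresponding projections agree there, by Recollection~\ref{rec}(e). Thus $z'$ is the $i$-th projection of $y$, which is a specialization of $z$.
\end{proof}

\section{The fibers of base change}

In order to iterate Proposition~\ref{prop:line}, we must know that $\kappa(z)$ is essentially the residue field of $\fq(z)$. We prove this and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. All field theory in this section is graded.

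\subsection{Polynomial rings}

Let $L$ be the residue field of a prime $\fq\subset\kappa[\lambda_1,\dots,\lambda_r]$, and let $n(L)$ be the number of points $z$ over $x$ with $\fq(z)=\fq$. If we adjoin a further generator $a$, then by Proposition~\ref{prop:line} each such point lifts, and it lifts uniquely when $a$ is purely inseparable over $L$. Hence $n(L)$ does not depend on the generators. It is at least $1$, does not decrease under extensions, and is unchanged by purely inseparable ones. Also $n(L)=1$ if $L$ has a single generator.

If $b\in\kappa(z)$ has even degree and is algebraic but not purely inseparable over $L$, then its minimal polynomial has two distinct irreducible factors over $\kappa(z)$. In that case
\begin{equation}\label{eq:two}
n(L(b))\geq2.
\end{equation}
Elements of odd degree occur only in characteristic $2$, and may be replaced by their squares throughout.

\begin{Lem}\label{lem:finite}
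If $L$ is finite over $\kappa$, then $n(L)=1$, and the residue field of the corresponding point is purely inseparable over $L$.
\end{Lem}
\begin{proof}
After enlarging $L$, and up to purely inseparable extensions, $L$ has a single generator. This is the primitive element theorem if $\kappa$ is concentrated in degree $0$. If $\kappa=\kappa^0[t^{\pm1}]$, we may assume $L=K[t^{\pm1/e}]$ with $K/\kappa^0$ separable and $e$ invertible in $\kappa$. Then $\theta t^{1/e}$ is a generator as soon as $\theta^e$ generates $K$. Such a $\theta$ exists, after enlarging $K$ if it is a finite field. Hence $n(L)=1$.

For the second claim we may assume by induction that there is one variable, with $\fq(z)=(g)$. By \eqref{eq:two}, it suffices to show that $\kappa(z)$ is algebraic over $\kappa$. Suppose $b\in\kappa(z)$ is transcendental. The equations $\mu=cb$, with $c\neq0$ algebraic over the prime field, define infinitely many points of $\K[\lambda,\mu]$ over $z$. All of them lie over the generic point of the fiber of $\K[\mu]$ and satisfy $g(\lambda)=0$. By Proposition~\ref{prop:line} there are only finitely many such points.
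\end{proof}

\begin{Lem}\label{lem:curve}
Let $y$ be a point of $\K[\lambda_1,\dots,\lambda_r]$ over $x$ such that the residue field $L$ of $\fq(y)$ has transcendence degree $1$. Then $y$ specializes to the point corresponding to each prime $\fq'\supsetneq\fq(y)$.
\end{Lem}
\begin{proof}
Choose a graded valuation ring $O$ of $L/\kappa$ centered at $\fq'$. There is an element $\varphi\in L$ of even degree which lies in the maximal ideal of $O$ and of no other such ring. If $L^0$ is transcendental over $\kappa^0$, these rings correspond to the places of $L^0/\kappa^0$, and Riemann--Roch provides $\varphi$. Otherwise $\kappa=\kappa^0$ and $L=L^0[t^{\pm1}]$, and one of $t^{\pm2}$ works.

Lift $y$ to the point $\mu=\varphi$ of $\K[\mu]_{\PP^r}$. Its image in $\K[\mu]$ specializes to the point $\mu=0$ over $x$. The projection is closed, so the lift specializes to a point $y'$ over $x$ with $\mu=0$. Apply Proposition~\ref{prop:cut} in an affine chart containing $y'$. It shows that every equation satisfied by the lift is satisfied by $y'$. So $y'$ lies over the center of a valuation of $L$ which is positive on $\varphi$, and this valuation must be $O$. Therefore the image of $y'$ is a specialization of $y$ with prime $\fq'$. It is the only point with this prime, by Lemma~\ref{lem:finite}.
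\end{proof}

\begin{Lem}\label{lem:generic}
For one variable, $\kappa(\eta)$ is purely inseparable over $\kappa(\lambda)$.
\end{Lem}
\begin{proof}
Suppose first that $b\in\kappa(\eta)$ is transcendental over $\kappa(\lambda)$. On the product of the $\lambda$-line and the $\mu$-line, choose $W$ whose support meets the fiber over $\eta$ exactly in the point $\mu=b$. Let $Y_n\in\K_\PP$ be the direct image of $(W\otimes W^\vee)(0,n)$ along the $\mu$-line, and let $X_{m,n}=\pi_*(Y_n(m))$. By Lemma~\ref{lem:upper}, $|Y_n|_\eta$ is independent of $n$. The triangles \eqref{eq:beilinson} at $\eta$ then give
\[
|X_{m,n}|_x\leq|X_{0,n}|_x+m\,|Y_0|_\eta.
\]
The cofibers of the maps $X_{0,n-1}\to X_{0,n}$ defined by the divisor $\mu=\infty$ agree up to shift, so $|X_{0,n}|_x=O(n)$. Hence $|X_{m,m}|_x=O(m)$. But Lemma~\ref{lem:lower} gives $|X_{m,m}|_x\geq(m+1)^2/11$, a contradiction.

So $\kappa(\eta)$ is algebraic over $\kappa(\lambda)$. By \eqref{eq:two}, it remains to show $n(L)=1$ for finite extensions $L=\kappa(\lambda,b)$. If $L^0$ is finite over $\kappa^0$, then $\kappa=\kappa^0$ and $L=L^0[t^{\pm1}]$. In this case adjoin first $L^0$, using Lemma~\ref{lem:finite}, and then $t$.

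Otherwise the curve $\Spec^h\kappa[\lambda,b]$ has closed points over infinitely many points of the $\lambda$-line. Suppose $y_1\neq y_2$ both correspond to its generic point. Choose supports $Z_i$ in the product of lines whose fibers over $\eta$ are $\{y_i\}$. The image of $Z_1\cap Z_2$ in $\Spc(\K_\PP)$ is a support missing $\eta$, so it has finitely many points over $x$. By Lemma~\ref{lem:curve}, however, $Z_1\cap Z_2$ contains all closed points of the curve.
\end{proof}

\begin{Thm}\label{thm:fiber}
The map $z\mapsto\fq(z)$ is a homeomorphism from the fiber of $\K[\lambda_1,\dots,\lambda_r]$ over $x$ onto $\Spec^h\kappa[\lambda_1,\dots,\lambda_r]$.
\end{Thm}
\begin{proof}
It is bijective by induction on $r$, using Proposition~\ref{prop:line} and Lemmas~\ref{lem:finite} and~\ref{lem:generic}. By Proposition~\ref{prop:cut}, each vanishing locus $V(f)$ is a union of traces of supports on the fiber. So the map preserves specializations.

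Conversely, let $\fq\subset\fq'$ be adjacent primes. Choose among the variables a transcendence basis for the residue field of $\fq'$. Over the generic point for these variables, $\fq$ is a curve and $\fq'$ is a closed point on it. By Lemma~\ref{lem:curve}, the inverse map preserves specializations as well.

It follows that $V(f)$ is a finite union of closures of points, and also that it is open in the constructible topology. The map is thus a continuous bijection for the constructible topologies, which are compact Hausdorff. Closed sets are the constructibly closed sets that are stable under specialization, so the claim follows.
\end{proof}

\subsection{General rings}

The following lemma is an upward counterpart to nil-descent in \cite{Bar}.

\begin{Lem}\label{lem:nil}
Let $P\to B$ be a map of $\mathbb E_\infty$-algebras over $\Z$. Suppose that $B$ is perfect over $P$, and that $B\otimes_PB$ lies in the thick ideal of $B\otimes_PB$-modules generated by $B$. Then $\varphi\colon\Spc(\K_B)\to\Spc(\K_P)$ is a closed embedding with image $\supp(B)$. If the spectra are Noetherian, minimality at $\varphi(y)$ implies minimality at $y$.
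\end{Lem}
\begin{proof}
By Recollection~\ref{rec}, $\varphi$ is closed with the stated image, and every point of $\K_{B\otimes_PB}$ comes from the diagonal. With Lemma~\ref{lem:amalgam} this shows that $\varphi$ is injective. Let $0\neq M\in\Gamma_y\T_B$. Then $M^\flat$ generates $\Gamma_{\varphi(y)}\T_P$, so $\Gamma_y\unit\in\Loco{M^\flat\otimes_PB}$. Finally, $M^\flat\otimes_PB\simeq M\otimes_B(B\otimes_PB)$ lies in $\Loco{M}$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $A=P/I$, with $P$ a polynomial ring over $\Z$ in finitely many variables. Then $A$ is perfect over $P$, and $A\otimes_PA$ has a finite filtration by shifts of the $A$-modules $\operatorname{Tor}^P_i(A,A)$. So Lemma~\ref{lem:nil} applies. The support of $A$ is that of the Koszul complex on generators of $I$, which meets each fiber in $V(I)$. Both theorems now follow from Theorems~\ref{thm:basis} and~\ref{thm:fiber}. Theorem~\ref{thm:A} extends to arbitrary $A$ because $\Spc$ takes filtered colimits to limits \cite[Prop.~8.2]{Gal}.
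\end{proof}

\section{Stratification and its consequences}

Throughout this section $\Spc(\K)$ is Noetherian. We show that minimality ascends, first at algebraic and then at transcendental points, and apply this to finite groups.

\subsection{Algebraic points}

\begin{Prop}\label{prop:algebraic}
Let $\lambda$ be one variable and $z$ a point over $x$ with $\fq(z)\neq0$. If $\Gamma_x\T$ is minimal, then so is $\Gamma_z\T[\lambda]$.
\end{Prop}
\begin{proof}
Let $y=z_s$ be as in Notation~\ref{not:split}, let $\T'=\T[\lambda_1,\dots,\lambda_s]$, and let $H\leq S_s$ be the stabilizer of $y$. We first prove minimality at $y$.

Let $0\neq M\in\Gamma_y\T'$. Since $M^\flat$ generates $\Gamma_x\T$, the object $M^\flat\otimes\Gamma_y\unit$ generates $\Gamma_y\T'$. It is the direct image of $N=M\boxtimes\Gamma_y\unit\in\T'\otimes_\T\T'$ under the second projection. At a point lying over $y$ in both factors, the two lists of variables enumerate the same roots. Such a point therefore lies on the graph of a permutation $\gamma$, and necessarily $\gamma\in H$. Consequently $N$ lies in the localizing ideal generated by the objects $N\otimes\OO_\gamma$, where $\OO_\gamma$ is the structure sheaf of the graph. Taking direct images, we obtain
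\begin{equation}\label{eq:conj}
\Gamma_y\unit\in\Loco{\gamma^*M\mid\gamma\in H}.
\end{equation}
Hence $y\in\Supp^h(\gamma^*M)$ for one $\gamma\in H$, and so for all of them. By Recollection~\ref{rec}(e), the object $M'=\bigotimes_{\gamma\in H}\gamma^*M$ is non-zero. It is isomorphic to all its conjugates. Applying \eqref{eq:conj} to $M'$ gives $\Gamma_y\unit\in\Loco{M'}\subseteq\Loco{M}$.

To descend to $z$, choose $W$ with support $Z_s$. The direct image of $W\otimes W^\vee$ in $\K_\PP$ is compact and has $z$ in its support. Since $y$ is the only point of $Z_s$ over $z$, it follows that $\Gamma_z\unit$ lies in the localizing ideal generated by the direct image $P$ of $\Gamma_y\unit$. So for $0\neq M\in\Gamma_z\T[\lambda]$ we have $M\otimes P\neq0$. By the projection formula and minimality at $y$, we get $P\in\Loco M$.
\end{proof}

\subsection{Transcendental points}

\begin{Prop}\label{prop:transcendental}
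Let $\eta$ be the point of $\K[\lambda_1,\dots,\lambda_r]$ over $x$ with $\fq(\eta)=0$. If $\Gamma_x\T$ is minimal and $\A_x$ is locally finite, then $\Gamma_\eta\T[\lambda]$ is minimal.
\end{Prop}
\begin{proof}
By minimality $\Gamma_x\unit\in\Loco E$, so $h_x$ is conservative on $\Gamma_x\T$. Let $\Theta$ be the set of polynomials over $R_x$ with non-zero image in $\kappa[\lambda]$. Call an object of $\A_x$ with an action of the variables \emph{torsion} if each subobject of finite length is killed by an element of $\Theta$.

\emph{Step 1: if $h_x(N^\flat)$ is torsion, then $\Gamma_\eta N=0$.} Let $f\in\Theta$. The section $c$ of Lemma~\ref{lem:Q} vanishes at $\eta$. Choose $W$ with support $\overline{\{\eta\}}$. By Recollection~\ref{rec}(d), some $c^{\otimes n}\otimes W$ is zero in the localization at $\eta$. As $c\otimes Q_f$ is split monic, we get $\Gamma_\eta Q_f=0$. Therefore
\begin{equation}\label{eq:invertible}
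\Theta\text{ acts invertibly on }h_x(M^\flat\otimes E)\text{ for all }M\in\Gamma_\eta\T[\lambda].
\end{equation}
The objects $N$ with $h_x(N^\flat)$ torsion form a localizing ideal. So for $M=\Gamma_\eta N$, the object in \eqref{eq:invertible} is also torsion. It is therefore zero, and $M=0$ by conservativity.

\emph{Step 2: for simple $S$, every proper quotient module of $S[\lambda]$ is torsion.} Write $S$ as a quotient of $h_x(Y)$ with $Y\in\K$. The graded division ring $D=\End^*(S)$ embeds in $\Hom^*(\sigma,S\otimes h_x(Y^\vee))$, so it is finite-dimensional over $\kappa$. A non-zero submodule of $S[\lambda]$ contains the image of a non-zero element of $D[\lambda]$. This ring is a domain which is finite over its central subring $\kappa[\lambda]$, so that element divides a non-zero element of $\kappa[\lambda]$. Now use Lemma~\ref{lem:lift}.

\emph{Step 3.} Let $0\neq M\in\Gamma_\eta\T[\lambda]$ and put $J=h_x(M^\flat\otimes E)$. This object is non-zero. It is a filtered colimit of injectives $h_x(X\otimes E)$ with $X\in\K$, hence injective. By conservativity, $M^\flat\otimes E\simeq\Gamma_xE(J)$.

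By \eqref{eq:invertible} and Step 2, the map $S[\lambda]\to J$ is monic for each simple $S\subseteq J$. Choose a maximal family of simple subobjects $S_j$ for which $\bigoplus S_j[\lambda]\to J$ is monic, and let $I_j\subseteq J$ be injective hulls. The map $\bigoplus I_j[\lambda]\to J$ is monic on socles, so it is split monic in $\A_x$. Its cokernel $C$ has socle $\soc(J)/\bigoplus S_j[\lambda]$, which is torsion by maximality and Step 2. Then $C$ is torsion too: given a non-zero $B\subseteq C$ of finite length, some $f\in\Theta$ kills $\soc(B)$, so $fB$ is shorter than $B$.

The inclusions $I_j\subseteq J$ induce a map $\bigoplus(\Gamma_xE(I_j))[\lambda]\to M\otimes E$. By Step 1 it becomes invertible after applying $\Gamma_\eta$. Each $\Gamma_xE(I_j)$ generates $\Gamma_x\T$, so $\Gamma_\eta\unit\in\Loco M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $A$ as a quotient of $\Z[\lambda_1,\dots,\lambda_r]$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:nil}, it suffices to prove minimality at each point $z$ of $\K[\lambda]$ in the support of $A$. Order the variables so that the first ones form a transcendence basis for the residue field of $\fq(z)$. Apply Proposition~\ref{prop:transcendental} to these, and Proposition~\ref{prop:algebraic} to each remaining variable in turn. If $A$ is finite over $\Z$, the transcendence basis is empty.
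\end{proof}

\subsection{Representations of finite groups}\label{ssec:groups}

For a point $x$ with prime field $k$, write $H^*(G;\kappa(x))=\kappa(x)\otimes_kH^*(G;k)$. We can now prove the theorem from the beginning of the paper.

\begin{Thm}
Let $G$ be a finite group, and let $\K$ have moderate growth and Noetherian spectrum.
\begin{enumerate}
\item The space $\Spc(\rep(G,\K))$ is Noetherian, and its fiber over $x$ is homeomorphic to $\Spec^hH^*(G;\kappa(x))$. Its specialization closed subsets classify the thick tensor ideals of $\rep(G,\K)$.
\item If $\T$ is stratified and every $\A_x$ is locally finite, then $\Rep(G,\T)$ is stratified.
\end{enumerate}
\end{Thm}
\begin{proof}
We first prove the corresponding statements for $\K\otimes\rep(V,\F_p)$, where $V$ is an elementary abelian $p$-group of rank $r$. Embed $V$ in a torus $T$ of rank $r$, and put $C=C^*(BT;\F_p)$ and $B=C^*(BV;\F_p)$, so that $\rep(V,\F_p)\simeq\Perf(B)$.

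As an associative algebra, $C$ is equivalent to $P=\F_p[y_1,\dots,y_r]$ with generators in degree $2$. The thick ideals of $\K_C$ are its thick $\K$-submodules, and similarly for localizing ideals, so they depend only on the associative structure. Hence $\Spc(\K_C)\cong\Spc(\K_P)$, naturally in $\K$, and $\T_C$ is stratified if $\T_P$ is. This identification respects the maps $z\mapsto\fq(z)$. To see this for a given $f\in\kappa(x)[y]$, adjoin its coefficients to $\K$ as variables and lift $z$ by Lemma~\ref{lem:amalgam}. The condition $f\in\fq(z)$ then says that the lift lies in the support of the cofiber of $f$, for either tensor structure. So Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} apply to $C$.

The $C$-module $B$ is free of rank $2^r$. By the Eilenberg--Moore theorem, $B\otimes_CB\simeq C^*(BV\times T/V;\F_p)$. A cell structure on the torus $T/V$ builds this module from finitely many shifts of $B$. Lemma~\ref{lem:nil} therefore gives the claims for $V$.

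Now let $G$ be arbitrary. Consider the functors from $\rep(G,\K)$ to $\K_{\Z[1/|G|]}$ and to $\K\otimes\rep(V,\F_p)$, where $p$ divides $|G|$ and $V\leq G$ is an elementary abelian $p$-subgroup. The direct images of the units generate $\Rep(G,\T)$ as a localizing ideal. This follows from Maschke's theorem and from Carlson's theorem \cite{Car} that $\F_p$ lies in the thick ideal generated by the modules $\F_p[G/V]$. Consequently these finitely many functors are jointly conservative and jointly surjective on points. So $\rep(G,\K)$ has moderate growth and Noetherian spectrum. By \cite[Thm.~A]{BHSZ}, stratification descends along such a family when the source has Noetherian spectrum and one point over each prime. In view of Corollary~\ref{cor:nos}, this proves (b).

It remains to identify the fiber over $x$. We may replace $\rep(G,\Z)$ by $\rep(G,k)$, using Lemma~\ref{lem:nil} if $k=\F_p$ and localization if $k=\Q$. Let $V$ range over the elementary abelian $p$-subgroups, or only the trivial subgroup if $k=\Q$. The separable algebra $\prod_Vk^{G/V}$ has finite degree and full support. By Balmer's coequalizer theorem \cite[Thm.~3.14]{Bal16}, the fiber for $G$ is the colimit of the fibers for the subgroups $V$ over the orbit category. By Quillen's theorem on geometric points \cite{Qui}, the set $\Spec^hH^*(G;\kappa(x))$ is the same colimit of the sets $\Spec^hH^*(V;\kappa(x))$. In both cases the map from the disjoint union is a closed surjection, so the resulting bijection is a homeomorphism.
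\end{proof}

By \cite[Thms.~8.2 and 9.11]{BHS}, we also obtain:

\begin{Cor}
Under the hypotheses of {\rm(b)}, support in $\Rep(G,\T)$ satisfies the tensor product formula, and every smashing ideal is generated by compact objects.
\end{Cor}

\begin{thebibliography}{BBIKP}

\bibitem[Bal16]{Bal16} P.~Balmer, \emph{Separable extensions in tensor-triangular geometry and generalized Quillen stratification}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 907--925.

\bibitem[Bal20a]{Bal20a} P.~Balmer, \emph{Nilpotence theorems via homological residue fields}, Tunis. J. Math. 2 (2020), 359--378.

\bibitem[Bal20b]{Bal20b} P.~Balmer, \emph{Homological support of big objects in tensor-triangulated categories}, J. \'Ec. polytech. Math. 7 (2020), 1069--1088.

\bibitem[BKS19]{BKS} P.~Balmer, H.~Krause, and G.~Stevenson, \emph{Tensor-triangular fields: ruminations}, Selecta Math. 25 (2019), no.~13.

\bibitem[Bar21]{Bar} T.~Barthel, \emph{Stratifying integral representations of finite groups}, arXiv preprint, 2021.

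\bibitem[BBIKP]{BBIKP} T.~Barthel, D.~Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Lattices over finite group schemes and stratification}, arXiv preprint, 2023.

\bibitem[BHS23]{BHS} T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. 11 (2023), 829--915.

\bibitem[BHSZ]{BHSZ} T.~Barthel, D.~Heard, B.~Sanders, and C.~Zou, \emph{Homological stratification and descent}, arXiv:2412.13956.

\bibitem[BHR26]{BHR} T.~Barthel, L.~Hyslop, and M.~Ramzi, \emph{Geometric points in tensor triangular geometry}, arXiv:2603.25664.

\bibitem[BCR97]{BCR} D.~Benson, J.~F. Carlson, and J.~Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. 153 (1997), 59--80.

\bibitem[BIK11]{BIK} D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. 174 (2011), 1643--1684.

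\bibitem[Car00]{Car} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. 51 (2000), 169--181.

\bibitem[Gal18]{Gal} M.~Gallauer, \emph{Tensor triangular geometry of filtered modules}, Algebra Number Theory 12 (2018), 1975--2003.

\bibitem[Hys26]{Hys} L.~Hyslop, \emph{A nilpotence theorem for rational rigid 2-rings of moderate growth}, arXiv:2605.24637.

\bibitem[ISF]{ISF} \emph{Integral Schur-finiteness and the Nerves-of-Steel Conjecture}, arXiv:2612.47015.

\bibitem[Lat72]{Lat} V.~N. Latyshev, \emph{On Regev's theorem on identities in a tensor product of PI-algebras}, Uspekhi Mat. Nauk 27 (1972), 213--214.

\bibitem[Lau]{Lau} E.~Lau, \emph{The Balmer spectrum of certain Deligne--Mumford stacks}, arXiv:2101.01446.

\bibitem[Qui71]{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971), 549--602.

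\end{thebibliography}

\end{document}
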